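\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{A new family of commutative semifields\\ from subgroups of $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
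A commutative presemifield of odd order $q^2$ is attached to every additive group of $2\times 2$ matrices over $\F_q$ that satisfies two simple conditions. These groups are classified, and they fall into three types. The first gives the Zhou--Pott semifields and the second the G\"olo\u{g}lu--K\"olsch semifields. The third gives a new family, of order $p^n$ for every odd prime $p$ and every multiple $n$ of $4$ that is not a power of $2$. Its nuclei are determined, and its isotopy classes and planar functions are counted exactly. When $12$ divides $n$, it contains more than $3p^{n/12}/n-1$ pairwise non-isotopic semifields that lie in none of the known families.
\end{abstract}

\section{Introduction}

A finite \emph{presemifield} consists of two $\F_p$-vector spaces $V$ and $W$ of the same finite order, together with a bilinear map $*:V\times V\to W$ that has no zero divisors. Usually $W$ is identified with $V$, and if $*$ then has an identity element we speak of a \emph{semifield}. The first proper examples go back to Dickson \cite{Dickson}. Throughout this paper $p$ is odd. By a theorem of Albert \cite{Albert60}, the following relation corresponds to isomorphism of the associated projective planes.

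\begin{definition}
An \emph{isotopism} from a presemifield with multiplication $*$ to one with multiplication $*'$ is a triple $(A',A,C)$ of additive bijections with $A'v*'Aw=C(v*w)$ for all $v,w$. It is \emph{strong} if $A'=A$.
\end{definition}

If $*$ is commutative and $e\ne0$, then $(v*e)\star(w*e)=v*w$ defines a commutative semifield that is strongly isotopic to it. Its \emph{middle nucleus} consists of the $a$ with $(x\star a)\star y=x\star(a\star y)$ for all $x,y$, and its \emph{nucleus} of the $a$ with $(a\star x)\star y=a\star(x\star y)$ for all $x,y$. Both are fields whose orders are isotopy invariants, and we also call them the nuclei of the presemifield. We use them in the following standard form; the last assertion is due to Coulter and Henderson \cite{CH}.

\begin{lemma}\label{le_nuc}
Let $\PP$ be a commutative presemifield, and let $\cM(\PP)$ be the set of additive maps $X$ with $Xv*w=v*Xw$ for all $v,w$. Then $\cM(\PP)$ is a field isomorphic to the middle nucleus. The nucleus corresponds to those $X$ for which $Xv*w=C(v*w)$ with some additive $C$. If $(A',A,C)$ is an isotopism from a commutative presemifield to $\PP$, then $A'A^{-1}\in\cM(\PP)$.
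\end{lemma}
\begin{proof}
For the first two assertions we may pass to the semifield $\star$. Taking $w=1$ shows that $X$ is the multiplication by $X(1)$, and the conditions become the definitions of the nuclei. For the last one, commutativity gives $A'v*Aw=A'w*Av$.
\end{proof}

A function $f:V\to W$ is \emph{planar} if $v\mapsto f(v+a)-f(v)$ is bijective for each $a\neq0$. The quadratic planar functions are the maps $v\mapsto \frac12 v*v$ with $*$ a commutative presemifield multiplication. Two of them are linearly equivalent, or simply \emph{equivalent}, exactly when the presemifields are strongly isotopic \cite{CH}.

To our knowledge, the known commutative semifields of odd order $p^n$ are the following; see \cite[Tables 1 and 2]{GK} and \cite{GK26,MP}. For every odd $p$ we have:
\begin{enumerate}
\item finite fields, Albert's twisted fields \cite{Albert52} and Dickson semifields \cite{Dickson};
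\item Budaghyan--Helleseth semifields \cite{BH}, with $n$ even;
\item Zhou--Pott semifields \cite{ZP}, with $n$ even;
\item G\"olo\u{g}lu--K\"olsch semifields \cite{GK}, with $4\mid n$;
\item Bierbrauer semifields \cite{Bier09,Bier10}, with $4\mid n$;
\item the semifields with $3\mid n$ of Zha, Kyureghyan and Wang \cite{ZKW}, of Bierbrauer \cite{Bier09,Bier10}, and of G\"olo\u{g}lu and K\"olsch \cite{GK26}.
\end{enumerate}
For $p=3$ we also have:
\begin{enumerate}\setcounter{enumi}{6}
\item Coulter--Matthews and Ding--Yuan semifields \cite{CM,DY} and Ganley semifields \cite{Ganley}, all with $4\nmid n$;
\item Cohen--Ganley semifields \cite{CG}, which have dimension $2$ over the middle nucleus.
\end{enumerate}
The remaining examples are sporadic and have $n<12$; see \cite{ZP,ABC}.

We give one construction that contains (3), (4) and (5), and we determine everything it produces. The result is a further family $\HH_{\sigma,\beta}$, which meets the list only in (5).

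\begin{remark}\label{rem_bound}
Let $\mu$ be the odd part of $n$. The number of isotopy classes in (3) is at most quadratic in $n$. For $4\mid n$ the best published lower bound for the number of commutative semifields is $(\mu-1)(p^{n/4}-1)/(2n)$, which comes from (4). Corollary \ref{co_count} raises it whenever $\mu>1$. The gain is exponential in $n$ when, for instance, $12\mid n$, but it is a lower-order term. We do not improve the exponent $n/4$, and Theorem \ref{th_class} shows that our construction cannot do so.
\end{remark}

\section{Semifield family with a subgroup as parameter}

Let $L=\F_q$ with $q=p^m$, and let $\sigma$ be an automorphism of $L$ of odd order $s$, with fixed field $K$. Zhou and Pott \cite[Theorem 1]{ZP} proved that
\begin{equation}\label{eq_ZP}
(x,y)\mapsto\bigl(x^{\sigma+1}+\alpha y^{(\sigma+1)\tau},\ xy\bigr)
\end{equation}
is planar on $L^2$ for each non-square $\alpha$ and each automorphism $\tau$. Non-commutative extensions were found by Taniguchi \cite{Tan} and K\"olsch \cite{Kol}. For $m=2h$ we write $E=\F_{p^h}$ and $\bar x=x^{p^h}$. In this case G\"olo\u{g}lu and K\"olsch \cite{GK} proved that
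\begin{equation}\label{eq_GK}
(X,Y)\mapsto\bigl(X^{\sigma+1}+\alpha Y^{\sigma+1},\ \bar X^{\sigma}Y+(a/\alpha)X\bar Y^{\sigma}\bigr)
\end{equation}
is planar for each non-square $\alpha$ and each $a\in E^*$.

Once an automorphism is applied to one variable, both functions depend additively on the four products $x^{\sigma+1}$, $xy^\sigma$, $x^\sigma y$ and $y^{\sigma+1}$. This suggests a question: which other additive combinations of these products are planar? We arrange the products in a matrix and describe a combination by its kernel.

Let $V=L^2$, written as columns, and let $M_2(L)$ be the space of $2\times2$ matrices. Automorphisms act entrywise. Put $v\otimes w=vw^T$ and
\[
[v,w]=v\otimes w^\sigma+w\otimes v^\sigma .
\]
Since $s$ is odd, $x+x^\sigma$ permutes $L$, the map $x\mapsto x^{\sigma+1}$ on $L^*$ has kernel $\{\pm1\}$ and image the squares, and the non-squares of $K$ remain non-squares in $L$.

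\begin{definition}
An additive subgroup $\cN$ of $M_2(L)$ of order $q^2$ is \emph{admissible} (for $\sigma$) if
\begin{itemize}
\item[(A1)] $-\det Z$ is zero or a non-square for every $Z\in\cN$;
\item[(A2)] $\cN$ contains no nonzero matrix of the form $c\,v\otimes v^\sigma$ with $c\in L$ and $v\in V$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th_main}
If $\cN$ is admissible, then $v*w=[v,w]+\cN\in M_2(L)/\cN$ defines a commutative presemifield $\PP(\sigma,\cN)$. For every non-square $\beta\in L$ and every automorphism $\tau$ of $L$ the following subgroups are admissible, the last two when $m$ is even:
\begin{align*}
\cT_{\beta,\tau}&=\left\{\mat{z}{0}{w}{-\beta z^\tau}: z,w\in L\right\},\qquad
\cR_\beta=\left\{\mat{z}{\beta\bar w}{w}{\beta\bar z}: z,w\in L\right\},\\
\cH_\beta&=\left\{\mat{z}{\beta e}{f}{\beta\bar z}: z\in L,\ e,f\in E\right\}.
\end{align*}
\end{theorem}
\begin{proof}
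Let $P$ be the matrix with columns $v$ and $w$. Then
\begin{equation}\label{eq_det}
v\otimes w^\sigma\pm w\otimes v^\sigma=P\mat{0}{1}{\pm1}{0}P^{\sigma T}
\quad\text{has determinant}\quad \mp(\det P)^{\sigma+1}.
\end{equation}
Suppose that $[v,w]\in\cN$ and $v\neq0$. By (A1) and \eqref{eq_det} we have $w=\lambda v$ with $\lambda\in L$. Hence $[v,w]=(\lambda+\lambda^\sigma)\,v\otimes v^\sigma$, and (A2) gives $\lambda=0$. So $*$ has no zero divisors.

The determinants in the three subgroups are $-\beta z^{\tau+1}$, $\beta(z\bar z-w\bar w)$ and $\beta(z\bar z-ef)$. All elements of $E$ are squares in $L$, so (A1) holds. Now let $Z=c\,v\otimes v^\sigma$ lie in one of the subgroups, with $c\ne0$ and $v=(x,y)^T$. In $\cT_{\beta,\tau}$ we get $z=0$ from $\det Z=0$. In the other two we get $z=0$ from $\beta z\bar z=Z_{11}Z_{22}=c^2(xy)^{\sigma+1}$. Thus both diagonal entries vanish, and $v=0$.
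\end{proof}

For $\sigma=1$ the first part of this argument is the non-square criterion of Cohen and Ganley \cite{CG}.

For $g\in \mathrm{GL}_2(L)$ and an automorphism $\rho$ we have $[gv^\rho,gw^\rho]=g[v,w]^\rho g^{\sigma T}$. We call $\cN$ and $g\cN^\rho g^{\sigma T}$ \emph{equivalent}; they give strongly isotopic presemifields. Every $\lambda\in L^*$ has the form $\gamma t^{\sigma+1}$ with $\gamma\in K$, and $[\gamma v,w]=\gamma[v,w]$. Hence $\lambda\cN$ gives an isotopic presemifield. Finally, the map $Z\mapsto Z^{\sigma^{-1}T}$ shows that
\begin{equation}\label{eq_inv}
\PP(\sigma,\cN)\ \text{ is strongly isotopic to }\ \PP(\sigma^{-1},\cN^{\sigma^{-1}T}).
\end{equation}
These operations all preserve admissibility.

The planar function of $\cT_{\beta,\tau}$ is $(y^{\sigma+1}+\beta x^{(\sigma+1)\tau},xy^\sigma)$. Applying $\sigma$ to its first component and using the variables $y^\sigma$ and $x$, we obtain all the functions \eqref{eq_ZP}.

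With $X=\bar y$ and $Y=x$, the function \eqref{eq_GK} belongs to the subgroup given by $Z_{22}=-\bar\alpha\bar Z_{11}$ and $Z_{12}=-(a/\alpha)\bar Z_{21}$. If $t\bar t=a/(\alpha\bar\alpha)$, then $g=\diag(1,t)$ transforms this subgroup into $\cR_\beta$ with $\beta=-\bar\alpha t^{\sigma+1}$. So the $\cR_\beta$ give exactly the family \eqref{eq_GK}.

We write $\HH_{\sigma,\beta}=\PP(\sigma,\cH_\beta)$. Let $\im:L\to E$ be an $E$-linear map with kernel $E$.

\begin{corollary}\label{co_planar}
Let $m$ be even. For every $\sigma$ of odd order and every non-square $\beta\in L$, the function
\[
L^2\to L\times E\times E,\qquad
(x,y)\mapsto\bigl(y^{\sigma+1}-\beta\bar x^{\sigma+1},\ \im(xy^\sigma/\beta),\ \im(x^\sigma y)\bigr)
\]
is planar.
\end{corollary}

An \emph{$E$-form} of an $L$-vector space is the $E$-span of an $L$-basis. Both $\cR_\beta$ and $\cH_\beta$ are $E$-forms of $M_2(L)$. For even $m$ we put $K_0=K\cap E$. Then $|K_0|=p^{h/s}$, $[K:K_0]=2$ and $L=EK$.

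For the rest of this section, let $\sigma\ne1$ and let $\cN$ be an admissible $E$-form. Then $s$ divides $h$, so $h\ge3$. By Zsigmondy's theorem \cite{Zs}, some prime $r$ divides $p^h-1$ but no $p^i-1$ with $0<i<h$. In particular $r>h$. Let $R$ be the Sylow $r$-subgroup of $E^*$. It generates $E$ as a ring, and it is also the Sylow $r$-subgroup of $L^*$. Put $B(v,w)=v\otimes w^\sigma+\cN$. For $\lambda,\nu\in E$ we have
\begin{equation}\label{eq_scal}
(\lambda v)*(\nu w)=\lambda\nu^\sigma B(v,w)+\lambda^\sigma\nu B(w,v).
\end{equation}

\begin{lemma}\label{le_sym}
Let $v\neq0$. Then $B(v,w)=B(w,v)$ if and only if $w\in Kv$.
\end{lemma}
\begin{proof}
Suppose that $B(v,w)=B(w,v)$. As $-1$ is a square in $L$, (A1) and \eqref{eq_det} give $w=\lambda v$. Then $(\lambda^\sigma-\lambda)\,v\otimes v^\sigma\in\cN$, so $\lambda\in K$ by (A2). The converse is clear.
\end{proof}

We can now compute the nuclei. For $\cR_\beta$ they were found in \cite{GK}.

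\begin{theorem}\label{th_nuc}
Let $\sigma\ne1$ and let $\cN$ be an admissible $E$-form. Then $\cM(\PP(\sigma,\cN))$ consists of the scalars from $K$, and the nucleus corresponds to $K_0$. The dimensions over the middle nucleus and the nucleus are therefore $2s$ and $4s$.
\end{theorem}
\begin{proof}
The field $\cM=\cM(\PP(\sigma,\cN))$ contains $K$. By \eqref{eq_scal} with $\lambda=\nu$, it is normalized by $R$. The order of its automorphism group divides $4h$, which is prime to $r$. So each $X\in\cM$ commutes with $R$ and is $E$-linear.

In $X(\lambda v)*w=(\lambda v)*Xw$ we compare the coefficients of $\lambda\in E$ and find $B(Xv,w)=B(v,Xw)$. Taking $w=v\ne0$, Lemma \ref{le_sym} gives $Xv=\gamma v$ with $\gamma\in K$. Since $\cM$ is a field, $X=\gamma$.

The additive span of the matrices $[v,w]$ is closed under multiplication by squares, so it is an $L$-space. It contains $\lambda^\sigma[v,w]-[\lambda v,w]=(\lambda^\sigma-\lambda)\,v\otimes w^\sigma$, so it is $M_2(L)$. By Lemma \ref{le_nuc}, an element $\gamma\in K$ therefore lies in the nucleus exactly when $\gamma\cN\subseteq\cN$. This means $\gamma\in E$.
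\end{proof}

\section{The admissible subgroups}

Theorem \ref{th_main} asks only for an additive group, so one may hope for many more examples. In this section we show that there are none. Let $\chi$ be the quadratic character of $L$, with $\chi(0)=0$. We call a subset of $L$ \emph{pure} if $\chi$ is constant on its nonzero elements. We need two classical results.

\begin{theorem}\label{th_CB}
\begin{enumerate}
\item \emph{(Carlitz \cite{Car})} If $f$ permutes $L$, fixes $0$ and $1$, and satisfies $\chi(f(x)-f(y))=\chi(x-y)$ for all $x,y$, then $f$ is a field automorphism.
\item \emph{(Blokhuis \cite{Blo})} Let $m$ be even. If a set of $\sqrt q$ elements of $L$ contains $0$ and $1$, and all its differences are squares, then it equals $E$.
\end{enumerate}
\end{theorem}

We use them through the next lemma. Much more general extensions of both theorems are known; see \cite{XY}.

\begin{lemma}\label{le_pure}
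\begin{enumerate}
\item If $f:L\to L$ is additive and $\{xf(x):x\in L\}$ is pure, then $f(x)=cx^\tau$ for some $c\in L$ and some automorphism $\tau$.
\item A pure subgroup $A$ of $L$ has order at most $\sqrt q$. In case of equality $A=cE$, and no other coset of $A$ is pure.
\item Let $U$ be a subgroup of $L^2$ of order at least $q$ such that $\{xy:(x,y)\in U\}$ is pure. If $A=\{x:(x,0)\in U\}$ and $A'=\{y:(0,y)\in U\}$ are both nonzero, then $m$ is even and both have the form $cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $\sum_x\chi(x(x+d))=-1$ for $d\ne0$. For a subgroup $A$ of order $a$, this gives
\begin{equation}\label{eq_moment}
\sum_{D\in L/A}\chi(D)^2=q-a,\qquad\text{where }\chi(D)=\sum_{x\in D}\chi(x).
\end{equation}
For $D\ne A$ the integer $\chi(D)$ is odd.

(1) Let $f\neq0$ have kernel $A$. Every coset $D\neq A$ is pure, so $(q/a-1)a^2\le q-a$, and $a=1$. Now apply Theorem \ref{th_CB}(1) to $f/f(1)$.

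(2) Let $a>1$. By \eqref{eq_moment} we have $(a-1)^2+(q/a-1)\le q-a$, that is, $a^2\le q$. In case of equality $\chi(D)=\pm1$ for all $D\ne A$, and Theorem \ref{th_CB}(2) applies to a multiple of $A$.

(3) Both $A$ and $A'$ are pure. By symmetry let $a=|A|\ge a'=|A'|$, and put $t=|U|/(aa')\ge q/a^2$. The first projection of $U$ is a union of $t$ cosets of $A$. If $(x,y)\in U$ and $x\notin A$, then $y\neq0$, so $x+A$ is pure. Hence \eqref{eq_moment} gives
\[
(a-1)^2+(t-1)a^2+(q/a-t)\le q-a,
\]
which simplifies to $t(a+1)\le q/a+1$. As $ta\ge q/a$, we get $t=1$ and $a^2\le q\le aa'$. So $a=a'=\sqrt q$, and (2) applies.
\end{proof}

Let $\langle Y,Z\rangle=\det(Y+Z)-\det Y-\det Z$. For $Z_0=a\otimes b\neq0$ we call $Z_0^\perp=a\otimes V+V\otimes b$ a \emph{tangent hyperplane}.

\begin{proposition}\label{pr_dich}
An admissible subgroup $\cN$ either lies in a tangent hyperplane, or $m$ is even and all its determinants lie in one set $cE$.
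\end{proposition}
\begin{proof}
We distinguish two cases, according to how $\cN$ meets the planes $a\otimes V$ and $V\otimes b$.

\textbf{Case 1:} \emph{One of these planes meets $\cN$ trivially.} Here we use only that the set of determinants is pure. This property and the conclusion are unaffected by transposition and by multiplication with invertible matrices on either side. So we may assume that $\cN$ consists of the matrices with columns $u$ and $\phi(u)$, for an additive map $\phi$ of $V$.

Write $\phi=\sum_\tau\phi_\tau$ with $\phi_\tau$ $\tau$-semilinear, and put $d_\tau(u)=\det(u,\phi_\tau u)$. Then
\[
\det(\lambda u,\phi(\lambda u))=\lambda\sum_\tau d_\tau(u)\lambda^\tau .
\]
By Lemma \ref{le_pure}(1), for each $u$ at most one $d_\tau(u)$ is nonzero.

If $d_\tau$ vanishes at two points of the projective line, then $d_\tau=cxy^\tau+c'x^\tau y$ in suitable coordinates. So a nonzero function $d_\tau$ vanishes at no more than $\sqrt q+1$ points. If $L$ has two automorphisms, then $q\ge9$ and $q+1>2(\sqrt q+1)$. Hence at most one function $d_\tau$ is nonzero. If $d_\tau=0$, then $\phi_\tau=0$, or $\tau=1$ and $\phi_\tau$ is a scalar. A scalar is removed by a column operation, so we may assume that $\phi$ is $\tau$-semilinear.

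If $\phi$ is singular, then the second columns lie in one line, so $\cN$ lies in a tangent hyperplane. If $\tau=1$, then $\det$ is a binary quadratic form on $\cN$ with a pure set of values. It is therefore degenerate, and $\cN\subseteq Z_0^\perp$ for any $Z_0\neq0$ in its radical.

In the remaining case we choose a basis $u_0,\phi(u_0)$, so that $\phi(x,y)=(cy^\tau,x^\tau+c'y^\tau)$ with $c\ne0$. For $x=ty^\tau$ the determinant is
\[
x^{\tau+1}+c'xy^\tau-cy^{\tau+1}=y^\tau\bigl(t^{\tau+1}y^{\tau^2}+c'ty^\tau-cy\bigr).
\]
By Lemma \ref{le_pure}(1) the bracket has at most one term, for every $t$. Taking $t=1$ gives $\tau^2=1$. Taking $t\ne0$ with $t\bar t\neq c$ then gives $c'=0$. The determinants now form the set $E+cE$. As this set is pure, it equals $E$.

\textbf{Case 2:} \emph{All these planes meet $\cN$ nontrivially.} Fix $a\ne0$ and let $A_a=\{u:a\otimes u\in\cN\}$. Let $b\ne0$ satisfy $Lb\cap A_a=0$. After multiplying on both sides by invertible matrices, $a$ and $b$ both become the first unit vector. The elements of $\cN$ with $Z_{22}=0$ are at least $q$ in number. They are determined by $(Z_{12},Z_{21})$ and have determinant $-Z_{12}Z_{21}$. By Lemma \ref{le_pure}(3), $m$ is even and the image of $A_a$ in $V/Lb$ is a one-dimensional $E$-space.

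By (A2) we may take $b=a^\sigma$, so $|A_a|=\sqrt q$. Suppose that $u,u'\in A_a$ are independent over $L$. For $t\in L\setminus E$ their images modulo $L(u'-tu)$ are independent over $E$, so this line must meet $A_a$ nontrivially. But there are $q-\sqrt q>|A_a|$ such lines. Hence $A_a$ lies in one line, and $A_a=Eu$ for some $u$. So each plane $a\otimes V$ meets $\cN$ in a one-dimensional $E$-space. The same argument applies to the planes $V\otimes b$.

Take nonzero $Z_0=a\otimes u$ and $Z_1=a'\otimes u'$ in $\cN$, with $a,a'$ independent. Then $u,u'$ are independent too, so $c=\langle Z_1,Z_0\rangle\ne0$. The group $D=\{\langle Y,Z_0\rangle:Y\in\cN\}$ contains $cE$.

Let $Y\in\cN$ with $d=\langle Y,Z_0\rangle\neq0$. The determinants on $Y+EZ_0$ form the coset $\det Y+dE$, which is pure. By Lemma \ref{le_pure}(2) it equals $dE$. In particular $d$ is a determinant of $\cN$. So $D$ is pure, $D=cE$, and $\det Y\in cE$. For $Y_0\in\cN\cap Z_0^\perp$ the identity
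\[
2\det Y_0=\det(Y_0+Z_1)+\det(Y_0-Z_1)
\]
shows that $\det Y_0\in cE$ as well.
\end{proof}

Before stating the classification, we describe the two kinds of $E$-forms that occur.

First let $U_1,U_2$ be $E$-forms of $V$, and let $\cN=U_1\otimes U_2^\sigma$ be the span of the matrices $a\otimes b^\sigma$ with $a\in U_1$ and $b\in U_2$. These are all the singular matrices in $\cN$. The points $La$ with $0\ne a\in U_i$ form a Baer subline $\Gamma_i$, which determines $U_i$ up to a scalar. It is the zero set of a nondegenerate Hermitian form, unique up to $E^*$. Condition (A2) says that $\Gamma_1\cap\Gamma_2=\emptyset$. Replacing $\cN$ by $\lambda g\cN^\rho g^{\sigma T}$ replaces $\Gamma_i$ by $g\Gamma_i^\rho$. The $E$-form $V_c=\{(t,c\bar t)^T:t\in L\}$ has the subline $y\bar y=c\bar c\,x\bar x$, and $\cR_\beta=V_1\otimes V_\beta$.

Next let $\Herm$ be the space of Hermitian matrices, and let $\cN=\Herm\cdot S$ with $S\in\mathrm{GL}_2(L)$. Then $\cN$ determines $S$ up to $E^*$. Define $T_S(u)=S\bar u^\sigma$. The singular matrices in $\cN$ are the $E$-multiples of the $v\otimes S^T\bar v$, and $S^T\bar v\in Lv^\sigma$ holds exactly when the kernel of $\bar v^T$ is invariant under $T_S$. So (A2) says that $T_S$ has no invariant line. Since $g\,\Herm\,\bar g^T=\Herm$, replacing $\cN$ by $g\cN g^{\sigma T}$ replaces $T_S$ by $k^{-1}T_Sk$, where $k=\bar g^T$. The matrix $S=\left(\begin{smallmatrix}0&\beta\\1&0\end{smallmatrix}\right)$ gives $\cH_\beta$, and we then write $T_\beta$ for $T_S$. We have
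\begin{equation}\label{eq_theta}
T_\beta^{2s}=\diag(\theta,\bar\theta),\qquad\text{where }\theta=\theta(\beta)=\mathrm N_{L/K}(\beta).
\end{equation}
As $\beta$ runs through the non-squares of $L$, $\theta$ runs through those of $K$. In particular $\theta\ne\bar\theta$.

\begin{theorem}\label{th_class}
Every admissible subgroup is equivalent to one of $\cT_{\beta,\tau}$, $\cR_\beta$ and $\cH_\beta$.
\end{theorem}
\begin{proof}
Suppose first that $\cN\subseteq Z_0^\perp$ with $Z_0=a\otimes b^\sigma$. If $a,b$ were dependent, then (A2) would give $Z_0^\perp=\cN\oplus LZ_0$, and $\det$ would take all values on $\cN$. So up to equivalence $a$ and $b$ are the second and first unit vector, and $Z_{12}=0$ on $\cN$. By (A2), $\cN$ is given by an equation $Z_{22}=f(Z_{11})+f'(Z_{21})$ with $f,f'$ additive and $f\neq0$. Lemma \ref{le_pure}(1) and (A1) give $f(z)=-\beta z^\tau$ with $\beta$ a non-square. If $-\beta d^\tau$ is a value of $f'$, then (A1) gives $\chi(z(z+d))\ge0$ for all $z$, which forces $d=0$. Hence $\cN=\cT_{\beta,\tau}$.

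Now suppose that $\cN$ lies in no tangent hyperplane. Then its $L$-span is nondegenerate, and $c^{-1}\det$ is $E$-valued on $\cN$ by Proposition \ref{pr_dich}. Choose a basis of the $L$-span inside $\cN$. Its Gram matrix is invertible over $E$, so all elements of $\cN$ have coordinates in $E$. As $|\cN|=|E|^4$, it follows that $\cN$ is an $E$-form.

There are two nondegenerate quadratic spaces of dimension $4$ over $E$, represented by $\det$ on $M_2(E)$ and on $\Herm$. An isometry from one of them to $(\cN,c^{-1}\det)$ extends to a similitude of $(M_2(L),\det)$. Every such similitude has the form $Z\mapsto PZP'$ or $Z\mapsto PZ^TP'$. Hence $\cN=U_1\otimes U_2^\sigma$ or $\cN=\Herm\cdot S$.

In the first case, consider the pencil of Hermitian forms spanned by those of $\Gamma_1$ and $\Gamma_2$. The zero sets of its $\sqrt q+1$ members partition the $q+1$ points. A nondegenerate member has $\sqrt q+1$ zeros and a degenerate member has one, so exactly two members are degenerate. In suitable coordinates they are $x\bar x$ and $y\bar y$, and $\Gamma_1$ is $y\bar y=x\bar x$. Then $\cN=V_1\otimes\lambda V_d$ for some $\lambda,d\in L^*$. Since $\lambda V_d=V_{d\lambda/\bar\lambda}$, we get $\cN=\cR_\beta$.

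In the second case put $T=T_S$. Its companion automorphism has order $2s$ and fixed field $K_0$. So $T^{2s}$ is linear, and its characteristic polynomial lies in $K_0[X]$ and splits over $K$. Suppose that a root lies in $K_0$. Its eigenspace is $T$-invariant, so it is $V$. Then $(\lambda T)^{2s}=1$ for some $\lambda\in L^*$, and by Hilbert's Theorem 90 $\lambda T$ fixes a nonzero vector. This contradicts (A2). So there are two conjugate roots in $K\setminus K_0$, and $T$ interchanges their eigenlines. In a basis $u,Tu$ of eigenvectors we have $T=T_\beta$.

In both cases $\beta$ is a non-square by (A1).
\end{proof}

The three types are different, since the number of points $La$ with $\cN\cap(a\otimes V)\ne0$ is $1$, $\sqrt q+1$ and $q+1$, respectively. Scalars and the operation \eqref{eq_inv} preserve the type.

\section{The isotopism between $\PP(\sigma,\cN)$}

Isotopisms within the first type are treated in \cite{ZP}, and for $\sigma=1$ the other two types give Dickson semifields. From now on $m=2h$ and $\sigma\ne1$. Isotopisms and autotopisms of the second type were studied in \cite{GK,KLT}; we include this type because one argument handles both. We first decide when two subgroups are equivalent.

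\begin{lemma}\label{le_equiv}
Let $(\cN,\cN')$ be $(\cR_\beta,\cR_{\beta'})$ or $(\cH_\beta,\cH_{\beta'})$, and consider the equation $\cN'=\lambda g\cN^\rho g^{\sigma T}$ in $\lambda,g,\rho$. In every solution $g$ is diagonal or antidiagonal. Moreover:
\begin{enumerate}
\item For $\cR$, a solution exists if and only if $\beta'\bar\beta'=(\beta\bar\beta)^{\pm p^i}$ for some $i$. In that case there is one with $\lambda=1$.
\item For $\cH$, a solution exists if and only if $\theta(\beta')/\theta(\beta)^{p^i}\in K_0$ for some $i$. There is one with $\lambda=1$ if and only if this quotient is a square of $K_0$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The matrix $g$ maps one pencil of Hermitian forms to the other. So it permutes the zeros of $x\bar x$ and $y\bar y$, which are the coordinate axes. Comparing $\Gamma_1$ and $\Gamma_2$ gives the condition.

Conversely, $g=\diag(1,t)$ with $t\bar t=1$ changes $\beta$ to $\beta t^{\sigma+1}$, and $t^{\sigma+1}$ runs through the subgroup of index $2$ in the group of elements of norm $1$. As $\beta$ is a non-square, $\bar\beta/\beta$ lies outside that subgroup. Since $\cR_\beta^\rho=\cR_{\beta^\rho}$, parameters with the same norm give equivalent subgroups. Finally, interchanging the coordinates changes $\beta$ to $1/\bar\beta$.

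(2) The equation says that $T_{\beta'}=e\lambda\,k^{-1}T_{\beta^\rho}k$ for some $e\in E^*$, where $k=\bar g^T$. We take $2s$-th powers and use \eqref{eq_theta}. Then $k$ permutes the axes, and $\theta(\beta')$ is $\mathrm N_{L/K_0}(e\lambda)$ times a conjugate of $\theta(\beta)$. The norm maps $L^*$ onto $K_0^*$, and $E^*$ onto the squares of $K_0^*$. So the conditions are necessary.

Conversely, let $\theta(\beta')=\mathrm N_{L/K_0}(\lambda)\theta(\beta)^\rho$, with $\lambda\in E$ if the quotient is a square. Put $T=\lambda T_{\beta^\rho}$, and let $u$ be the first unit vector. In the basis $u,Tu$ we have $T=T_{\beta''}$ with $\theta(\beta'')=\theta(\beta')$. Replacing $u$ by $tu$ multiplies $\beta''$ by $t^{\sigma^2-1}$. By Hilbert's Theorem 90 we can reach $\beta''=\beta'$. A factor $\lambda\in E$ does not change the subgroup.
\end{proof}

Next we show that all isotopisms are explained by this equation. We begin with the semilinear ones.

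\begin{lemma}\label{le_semi}
Let $\cN$ and $\cN'$ be admissible $E$-forms for $\sigma\neq1$ and $\sigma'\ne1$. Let $(A,A,C)$ be an isotopism from $\PP(\sigma,\cN)$ to $\PP(\sigma',\cN')$ with $A$ semilinear over $E$. Then $\sigma'=\sigma^{\pm1}$. If $\sigma'=\sigma$, then $Av=gv^\rho$ and $\cN'=g\cN^\rho g^{\sigma T}$ for some $g\in\mathrm{GL}_2(L)$ and some automorphism $\rho$.
\end{lemma}
\begin{proof}
After applying an automorphism to $\cN$, we may assume that $A$ is $E$-linear. Write $C=\sum_\tau C_\tau$, where $\tau$ runs through the automorphisms of $E$ and $C_\tau$ is $\tau$-semilinear. By \eqref{eq_scal}, for all $\lambda,\nu\in E$,
\[
\lambda\nu^{\sigma'}B'(Av,Aw)+\lambda^{\sigma'}\nu B'(Aw,Av)
=\sum_\tau\bigl(\lambda^\tau\nu^{\sigma\tau}C_\tau B(v,w)+\lambda^{\sigma\tau}\nu^\tau C_\tau B(w,v)\bigr).
\]
The functions $\lambda^{\tau_1}\nu^{\tau_2}$ are linearly independent, and those on the right are distinct because $\sigma^2\ne1$ on $E$. Hence $\sigma'=\sigma^{\pm1}$ on $E$. Both have odd order, so the same holds on $L$.

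If $\sigma'=\sigma$, the comparison gives $C=C_1$ and $B'(Av,Aw)=CB(v,w)$. By Lemma \ref{le_sym} we have $A(Kv)=K\,Av$, and therefore $A(Lv)=L\,Av$, for all $v$. For $\lambda\in L$ the additive map $A\lambda A^{-1}$ thus preserves every line, so it is a scalar. This shows that $Av=gv^\rho$. The matrices $v\otimes w^\sigma$ generate $M_2(L)$, so $C$ is induced by $Z\mapsto gZ^\rho g^{\sigma T}$. This map must take $\cN$ to $\cN'$.
\end{proof}

To remove the assumption on $A$ we use Sylow subgroups. This method was introduced for semifields by G\"olo\u{g}lu and K\"olsch \cite{GK}, following work of Dempwolff and Yoshiara on power functions. They apply it to scalars from $\F_{p^m}$. For $\HH_{\sigma,\beta}$ we have to use the smaller field $E$.

Let $G$ be the group of all $A$ that occur in a strong isotopism $(A,A,C)$ of $\PP(\sigma,\cN)$ onto itself. By \eqref{eq_scal} it contains $E^*$.

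\begin{lemma}\label{le_sylow}
If $\cN$ is an admissible $E$-form, then the normalizer of $R$ in $G$ consists of $L$-semilinear maps, and $R$ is a Sylow $r$-subgroup of $G$.
\end{lemma}
\begin{proof}
A map that normalizes $R$ is $E$-semilinear, so the first assertion follows from Lemma \ref{le_semi}. For the second it suffices to show that every $r$-element of the normalizer lies in $R$. By Theorem \ref{th_class} we may assume that $\cN$ is $\cR_\beta$ or $\cH_\beta$. As $r\nmid m$, such an element is a matrix $g$ with $g\cN g^{\sigma T}=\cN$. Its order is odd, so Lemma \ref{le_equiv} gives $g=\diag(t_1,t_2)$, with $t_1,t_2\in R$. The relation $Z_{22}=\beta\bar Z_{11}$ is preserved only if $t_1^{\sigma+1}=t_2^{\sigma+1}$. Hence $t_1=t_2$.
\end{proof}

\begin{theorem}\label{th_iso}
Let $\cN$ and $\cN'$ be admissible $E$-forms for $\sigma\ne1$ and $\sigma'\ne1$. If $\PP(\sigma,\cN)$ and $\PP(\sigma',\cN')$ are isotopic, then $\sigma'=\sigma^{\pm1}$. For $\sigma'=\sigma$, they are strongly isotopic if and only if $\cN'$ is equivalent to $\cN$, and isotopic if and only if $\cN'$ is equivalent to a scalar multiple of $\cN$.
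\end{theorem}
\begin{proof}
Sufficiency was shown in Section 2. Let $(A,A,C)$ be a strong isotopism, and let $G'$ be the group of the second presemifield. By Lemma \ref{le_sylow}, both $ARA^{-1}$ and $R$ are Sylow subgroups of $G'$. After composing $A$ with an element of $G'$, we may assume that they are equal. Then $A$ is $E$-semilinear, and Lemma \ref{le_semi} applies.

For an arbitrary isotopism $(A',A,C)$, Lemma \ref{le_nuc} and Theorem \ref{th_nuc} give $A'=\gamma A$ with $\gamma$ fixed by $\sigma'$. Then $(A,A,\gamma^{-1}C)$ is a strong isotopism onto $\PP(\sigma',\gamma^{-1}\cN')$.
\end{proof}

We can now count. Let $I(e)$ be the number of irreducible factors of $X^e+1$ over $\F_p$. Let $O(h)$ be the number of orbits of the maps $t\mapsto t^{\pm p^i}$ on the non-squares of $\F_{p^h}$, and let $\varphi$ be Euler's function.

\begin{corollary}\label{co_count}
Let $n=4h$ have odd part $\mu>1$. For a fixed $\sigma$ of order $s>1$, the presemifields $\HH_{\sigma,\beta}$ of order $p^n$ give exactly
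\begin{enumerate}
\item $I\bigl((p^{h/s}+1)/2\bigr)$ non-isotopic semifields;
\item $I(p^{h/s}+1)$ inequivalent planar functions.
\end{enumerate}
The admissible $E$-forms for all $\sigma\neq1$ together give exactly
\[
\frac{\mu-1}{2}\,O(h)+\sum_{s\mid\mu,\ s>1}\frac{\varphi(s)}{2}\,I\Bigl(\frac{p^{h/s}+1}{2}\Bigr)
\]
isotopy classes. This number is at least
\[
\frac{(\mu-1)(p^{n/4}-1)}{2n}+\frac1{2n}\sum_{s\mid\mu,\ s>1}s\,\varphi(s)\bigl(p^{n/(4s)}+1\bigr).
\]
\end{corollary}
\begin{proof}
Put $q_0=|K_0|=p^{h/s}$. By Theorem \ref{th_iso} and Lemma \ref{le_equiv}(2), the isotopy classes correspond to the Frobenius orbits of $\theta^{q_0-1}$, and the strong isotopy classes to those of $\theta^{(q_0-1)/2}$. As $\theta$ runs through the non-squares of $K$, these powers run through the roots of $X^{(q_0+1)/2}+1$ and of $X^{q_0+1}+1$. This proves (1) and (2).

In the same way the $\cR_\beta$ give $O(h)$ classes for each $\sigma$. By \eqref{eq_inv} and Theorem \ref{th_iso}, each pair $\{\sigma,\sigma^{-1}\}$ has to be counted once, and the two types do not overlap. Bounding the lengths of the orbits gives $O(h)\ge(p^h-1)/n$ and $I((q_0+1)/2)\ge s(q_0+1)/n$.
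\end{proof}

The first term of this lower bound is the bound of \cite{GK}. The sum is the contribution of $\HH_{\sigma,\beta}$.

\section{$\HH_{\sigma,\beta}$ is a new family}

We now compare $\HH_{\sigma,\beta}$ with the list in Section 1. The nuclei alone do not suffice, as they agree with those of family (4). However, each semifield of order $q^2$ in (1)--(4) is isotopic to a commutative presemifield that is \emph{biprojective} \cite[Section 3]{GK}. Such a presemifield has a cyclic group of strong autotopisms of order $q-1$.

\begin{proposition}\label{pr_biproj}
For $\sigma\neq1$, no commutative presemifield isotopic to $\HH_{\sigma,\beta}$ has a cyclic group of strong autotopisms of order $q-1$.
\end{proposition}
\begin{proof}
As in the proof of Theorem \ref{th_iso}, such a presemifield is strongly isotopic to some $\PP(\sigma,\gamma^{-1}\cH_\beta)$, and hence to some $\HH_{\sigma,\beta'}$. So suppose that the group $G$ of $\HH_{\sigma,\beta'}$ has a cyclic subgroup of order $q-1$. By Lemma \ref{le_sylow}, a conjugate of this subgroup contains $R$ and therefore consists of $L$-semilinear maps.

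By Zsigmondy's theorem there is a prime $r'>m$ that divides $p^m-1$ but no $p^i-1$ with $0<i<m$. An element of order $r'$ in the subgroup is linear, and by Lemma \ref{le_equiv} it is a matrix $\diag(t_1,t_2)$. The off-diagonal entries of $\cH_{\beta'}$ show that $t_1t_2^\sigma$ and $t_1^\sigma t_2$ lie in $E$. They are $r'$-th roots of unity, so both equal $1$. Then $t_2^{\sigma^2}=t_2$, so $t_2$ lies in the proper subfield $K$. This gives $t_1=t_2=1$, a contradiction.
\end{proof}

Family (5) does meet ours. It is defined as follows.

\begin{theorem}[Bierbrauer \cite{Bier09,Bier10}]\label{th_B}
Let $Q=p^h$, and let $u$ be a primitive element of $M=\F_{Q^4}$. If $2h/\gcd(2h,t)$ is odd and $Q\equiv p^t\equiv1\pmod4$, then $x^{p^t+1}-u^{Q-1}x^{Q^3+p^tQ}$ is planar on $M$.
\end{theorem}

\begin{proposition}\label{pr_B}
Let $\sigma$ be the restriction of $x\mapsto x^{p^t}$ to $L$. The presemifield of Theorem \ref{th_B} is strongly isotopic to some $\HH_{\sigma,\beta}$ with $\theta(\beta)^2\in K_0$.
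\end{proposition}
\begin{proof}
Identify $M$ with $V$ by means of an $L$-basis. Then
\[
v\otimes w^\sigma\mapsto(z_1,z_2)=(vw^{p^t},v^qw^{p^t})
\]
extends to an $L$-linear bijection from $M_2(L)$ to $M^2$. The presemifield is $\PP(\sigma,\cN)$, where $\cN$ is given by $z_1=u^{Q-1}z_2^Q$. Condition (A2) holds, since otherwise some $v*\lambda v$ with $\lambda v\ne0$ would vanish.

The quadratic form $\Delta=z_1^{q+1}-z_2^{q+1}$ vanishes on the singular matrices, so $\Delta=c\det$ with $c\in L^*$. As in \eqref{eq_det}, we have $\Delta([v,w])=-\Omega^{p^t+1}$, where $\Omega=vw^q-v^qw$. For independent $v,w$, the element $\Omega^2$ is a non-square of $L$. Since $(p^t+1)/2$ is odd, comparison with \eqref{eq_det} shows that $c$ is a non-square.

On $\cN$ we have $\Delta=(\bar d-d)/u^{q+1}$ with $d=(uz_2)^{q+1}$. The denominator is a non-square of $L$. As $Q\equiv1\pmod 4$, so is the numerator, unless it is zero. Hence $\Delta$ is a square on $\cN$, and (A1) holds.

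For $v\neq0$, the matrix $v\otimes w^\sigma$ lies in $\cN$ exactly when $uw^{p^t}\in Ev^{Q^3}$. So $\cN$ meets every plane $v\otimes V$, and by Theorem \ref{th_class} it is equivalent to some $\cH_\beta$.

The relation $0\ne v\otimes w^\sigma\in\cN$ defines a permutation $\Theta:Lv\mapsto Lw$, and equivalent subgroups give conjugate permutations. Here $\Theta^{2s}$ is induced by a map $v\mapsto c'v^q$, whose square is a scalar from $L$. So $\Theta^{4s}=1$. For $\cH_\beta$, the permutation acts on the slope $\xi=y/x$ by $\xi\mapsto(\beta/\bar\xi)^{\sigma^{-1}}$, so $\Theta^{2s}(\xi)=(\theta/\bar\theta)\xi$. Hence $\theta^2=\bar\theta^2$.
\end{proof}

Let $q_0=|K_0|$. The condition $\theta^2\in K_0$ means $\theta^{q_0-1}=-1$. For a given $\sigma$ it singles out one isotopy class if $q_0\equiv1\pmod4$, and none if $q_0\equiv3\pmod4$.

The remaining families are excluded by their orders and nuclei. The order of $\HH_{\sigma,\beta}$ is $p^n$ with $4\mid n$ and $n\ge12$, which rules out (7) and the sporadic examples. By Theorem \ref{th_nuc} its dimension over the middle nucleus is at least $6$, which rules out (8). Each multiplication in (6) is bilinear over a field over which it has odd dimension, whereas $\HH_{\sigma,\beta}$ has dimension $4s$ over its nucleus. The members of (5) with trivial $\sigma$ have dimension at most $4$ over the nucleus, and the others are covered by Proposition \ref{pr_B}. Under \eqref{eq_inv} the permutation $\Theta$ is inverted, so the condition $\theta^2\in K_0$ is preserved when $\sigma$ is replaced by $\sigma^{-1}$. Together with Theorem \ref{th_iso}, Proposition \ref{pr_biproj} and Corollary \ref{co_count}, this proves:

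\begin{theorem}
Let $\sigma\ne1$ and $\mathrm N_{L/K}(\beta)^2\notin K_0$. Then $\HH_{\sigma,\beta}$ is not isotopic to any semifield listed in Section 1. In particular, for every odd prime $p$ and every $n$ divisible by $12$, there are at least $3(p^{n/12}+1)/n-1$ pairwise non-isotopic commutative semifields of order $p^n$ outside that list.
\end{theorem}

\begin{remark}
The smallest new example has order $3^{12}$. For a non-square $\beta\in\F_{3^6}$ it is given by
\[
(x,y)\mapsto\bigl(y^{10}-\beta x^{270},\ \im(xy^9/\beta),\ \im(x^9y)\bigr).
\]
Over $\F_3$ the polynomial $X^2+1$ is irreducible and $X^4+1$ has two irreducible factors. So we get one semifield with two inequivalent planar functions.
\end{remark}

\end{document}
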